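\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{introdefinition}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\PP}{\boldsymbol{P}^1}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

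\title[Embedded maximal surfaces with arbitrary conformal type]{%
Complete embedded maximal surfaces\\ in Minkowski 3-space\\
with arbitrary conformal type, and their density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A complete maximal surface with singularities in Minkowski $3$-space is
called embedded if it is embedded outside a compact set. We show that
every compact Riemann surface is the conformal compactification of such
a surface, with a number of ends that is linear in the genus. We also
prove a Runge-type theorem: every compact piece of a maximal surface
without branch points is a uniform limit of pieces of complete embedded
ones.

The approximation theorem covers non-orientable surfaces, for which no
example with embedded ends seems to have been known. A closed
non-orientable surface, with any conformal structure, is the
compactification of a complete embedded example if and only if its
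Euler characteristic is even.
\end{abstract}
\maketitle

\section*{Introduction}
A spacelike surface in the Minkowski $3$-space $\R^3_1$ is called
maximal if its mean curvature vanishes. A complete one is a plane
\cite{C,CY}, so a global theory has to admit singular points. The
standard class for this purpose is that of \emph{maxfaces}, introduced
by Umehara and Yamada \cite{UY}. These are the maps given by the
Weierstrass-type formula of \cite{K}, with lightlike singular points
allowed and branch points excluded (see Section~\ref{sec:prelim}). A map
of a non-orientable surface is a maxface if its lift to the orientation
double cover is one \cite{FuL}. A maxface determines a conformal
structure on its domain. When the domain already has one, we require the
two to agree.

\begin{introdefinition}[\cite{UY,FRUYY}]
A maxface $f\colon M\to\R^3_1$ is \emph{complete} if its induced metric
agrees outside a compact set with a complete Riemannian metric on $M$. A
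complete maxface is \emph{embedded} (in the wider sense) if it is an
embedding outside a compact set.
\end{introdefinition}

The domain of a complete maxface is conformally a closed surface
$\overline M$ with finitely many points, the \emph{ends}, removed
\cite{UY}. We call $\overline M$ the \emph{compactification}.

Embedded examples have been hard to find. After the plane and the
Lorentzian catenoid came a torus with two ends, due to Kim and Yang
\cite{KY}. Fujimori, Rossman, Umehara, Yamada and Yang \cite{FRUYY}
found a second such torus. They drew attention to the lack of examples,
and asked for higher genus and for more ends. Tori with three embedded
ends were given in \cite{FMP}. Chen, Dhochak, Kumar and Mohanty
\cite{CDKM} then adapted Traizet's method of opening nodes \cite{T}.
They obtained, among others, embedded maxfaces of every positive genus
with three ends, and of genus $2(n-2)^2$ with $n>3$ ends. In all of
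these works, $\overline M$ is either highly symmetric or close to a
nodal curve.

For non-orientable surfaces less is known. Fujimori and L\'opez
\cite{FuL} constructed the first complete examples, and examples of
higher genus are in \cite{FK}. Their ends are not embedded, a drawback
already noted in \cite{FRUYY}. It is shown in \cite{FuL} that embedded
ends force the Euler characteristic $\chi(\overline M)$ to be even. To
our knowledge, it has been open whether they can occur at all.

It is natural to ask how restrictive embeddedness really is. We show
that it restricts neither the conformal type of the compactification nor
the shape of compact pieces, and that the parity of $\chi(\overline M)$
is the only obstruction on $\overline M$.

\begin{introtheorem}\label{thm:conformal}
Let $\overline M$ be an arbitrary compact Riemann surface of genus $g$.
For every even integer $n\ge 900(g+1)$, there exists a complete embedded
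maxface with $n$ ends whose compactification is $\overline M$.
\end{introtheorem}

\begin{introtheorem}\label{thm:runge}
Let $\overline M$ be a closed connected surface with a conformal
structure, orientable or not, such that $\chi(\overline M)$ is even. Let
$K\subsetneq\overline M$ be a compact set with connected complement, $f$
a maxface defined on a neighborhood of $K$, and $\epsilon>0$. Then for
every sufficiently large even integer $n$, there exist points
$p_1,\dots,p_n\in\overline M\setminus K$ and a complete embedded maxface
\[
 \tilde f\colon\overline M\setminus\{p_1,\dots,p_n\}\longrightarrow\R^3_1
\]
such that $|\tilde f-f|<\epsilon$ on $K$, where $|\cdot|$ is the
Euclidean norm.
\end{introtheorem}

Theorem~\ref{thm:runge} has the following consequences.

\begin{introtheorem}\label{thm:cor}
\textup{(1)} A closed non-orientable surface with a conformal structure
is the compactification of a complete embedded maxface if and only if
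its Euler characteristic is even.

\textup{(2)} Let $f\colon M\to\R^3_1$ be any maxface, $K\subset M$ any
compact set, and $\epsilon>0$. Then there exist a complete embedded
maxface $\tilde f\colon M'\to\R^3_1$ and a conformal embedding $j$ of a
neighborhood of $K$ into $M'$ such that $|\tilde f\circ j-f|<\epsilon$
on $K$.
\end{introtheorem}

For example, there are complete embedded Klein bottles of every
conformal type, and the Lorentzian helicoid and all triply periodic
maxfaces are limits of complete embedded maxfaces. The proofs also apply
to minimal surfaces in Euclidean $3$-space that are embedded outside a
compact set, with no parity condition (Theorem~\ref{thm:minimal}).

The closest earlier approximation results are those for complete minimal
surfaces of finite total curvature, by L\'opez \cite{L} and
Alarc\'on--L\'opez \cite{AL1,AL2}, and the recent one for maxfaces on
open Riemann surfaces by Sano \cite{S}. They do not give embedded ends,
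because Runge's theorem produces poles of uncontrolled order. For an
embedded maxface, all ends must be simple, parallel and mutually
disjoint, and each new end brings its own period conditions.

Our construction starts from an explicit maxface of genus zero with four
ends, which we pull back by a branched covering of the sphere. The
period problem is then solved, but the surface has branch points and
coincident ends. We attach small copies of one of the trinoids of
\cite[Example~1]{FRUYY} along the preimage of a curve of symmetry. The
main step (Proposition~\ref{prop:span}) uses Schwarz reflection to show
that the sizes of these trinoids control the periods, the logarithmic
growths and the jets at the branch points. This proves
Theorem~\ref{thm:conformal}. It also yields a model with one branch
point of arbitrarily high order. For Theorem~\ref{thm:runge}, we glue a
large copy of this model onto the end produced by Runge's theorem.

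Several tools are taken from the theory of minimal surfaces. These are
the spinor representation \cite{KS}, the construction of coverings with
odd ramification by solving quadratic equations \cite{P,AP}, the
L\'opez--Ros deformation \cite{LR}, and the correction of periods along
arcs \cite{AFL}. The use of the implicit function theorem at a
degenerate limit, with redundant equations omitted, follows the idea of
\cite{T}.

We have not tried to optimize the constant in
Theorem~\ref{thm:conformal}, and two questions remain.

\begin{problem}
How many ends does a complete embedded maxface need if its
compactification is a general Riemann surface of genus $g$? A count of
parameters suggests about $6g$.
\end{problem}

\begin{problem}
What is the least number of ends of a non-orientable complete embedded
maxface?
\end{problem}

\section{Preliminaries}\label{sec:prelim}
We use coordinates $(x_0,x_1,x_2)$ on $\R^3_1$, with signature
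$(-,+,+)$, and write $\PP=\C\cup\{\infty\}$.

\subsection{The representation formula}
A \emph{spin structure} on a Riemann surface is a holomorphic line
bundle $S$ with an isomorphism of $S\otimes S$ onto the canonical
bundle. Its sections, the \emph{spinors}, are written locally as
$h(z)\sqrt{dz}$. When a coordinate is fixed, we identify a spinor with
its coefficient $h$. For a pair $s=(s_1,s_2)$ of spinors, set
\begin{equation}\label{eq:phi}
 \Phi(s):=\bigl(-2s_1s_2,\ s_1^2+s_2^2,\ i(s_2^2-s_1^2)\bigr).
\end{equation}
The following is \cite[Theorem 2.6]{UY}, written for the Weierstrass
data $(G,\eta)=(s_1/s_2,s_2^2)$.

\begin{fact}\label{fact:weier}
Let $s_1,s_2$ be holomorphic spinors without common zeros, such that
$|s_1|\not\equiv|s_2|$ and $\Re\Phi(s)$ is exact. Then
$f=\Re\int\Phi(s)$ is a maxface, with induced metric
$(|s_1|^2-|s_2|^2)^2$. Every maxface on a Riemann surface arises in this
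way, for a spin structure determined by $f$.
\end{fact}

The components of $f$ are
\begin{equation}\label{eq:comp}
 x_0=-2\Re\int s_1s_2,\qquad x_1+ix_2=\int s_1^2+\overline{\int s_2^2}.
\end{equation}
We also use two classical results. The first follows from the
Riemann--Roch theorem and the fact that the theta constants do not all
vanish (see \cite{Fay,Mu}).

\begin{fact}\label{fact:spin}
Every compact Riemann surface $X$ has a spin structure $S$ with
$H^0(X,S)=0$. For such an $S$, any finite collection of principal parts
is that of a unique meromorphic spinor. The spinor $K_x$ whose only
principal part is $\sqrt{dz}/(z-x)$ \textup{(}the Szeg\H{o}
kernel\textup{)} is, off the diagonal, also a holomorphic spinor in the
variable $x$.
\end{fact}

\begin{fact}[Runge--Mergelyan theorem \cite{B,R}]\label{fact:runge}
Let $X$ be a compact Riemann surface, possibly disconnected, $K\subset X$
a compact set, and $Z\subset X\setminus K$ a finite set meeting every
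component of $X$ and of $X\setminus K$. Then every continuous spinor on
$K$ that is holomorphic in the interior is a uniform limit of meromorphic
spinors with poles only in $Z$.
\end{fact}

This is usually stated for functions. The case of spinors follows, since
$S$ is generated over $X\setminus Z$ by finitely many meromorphic
spinors with poles only in $Z$.

\subsection{The period problem for parallel ends}\label{sub:period}
Let $X$ be a compact connected Riemann surface of genus $g$ with a spin
structure.

\begin{definition}
A \emph{configuration} is a pair $s=(s_1,s_2)$ of meromorphic spinors
with only simple poles, whose sets of poles $P_1$ and $P_2$ are
disjoint. We put $P=P_1\cup P_2$ and
\[
 \rho_p:=\Res_p s_i^2,\qquad r_p:=\Res_p s_1s_2\qquad(p\in P_i),
\]
and call $r_p$ the \emph{growth} at $p$. The configuration is
\emph{closed} if $\Re\Phi(s)$ is exact on $X\setminus P$.
\end{definition}

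Fix small counterclockwise circles $\gamma_p$ around the points $p\in P$,
and loops $\gamma_1,\dots,\gamma_{2g}$ outside them forming a canonical
basis of $H_1(X;\Z)$. By \eqref{eq:comp}, $s$ is closed if and only if
all of the quantities
\begin{equation}\label{eq:list}
 \rho_p,\qquad \Im r_p,\qquad
 \oint_{\gamma_j}s_1^2+\overline{\oint_{\gamma_j}s_2^2},\qquad
 \Re\oint_{\gamma_j}s_1s_2
\end{equation}
vanish.

\begin{lemma}\label{lem:embedded}
Let $s$ be a closed configuration with $P\ne\emptyset$. If $s_1,s_2$ have
no common zeros and the growths are pairwise distinct, then $s$ defines a
complete embedded maxface on $X\setminus P$.
\end{lemma}
\begin{proof}
Take a coordinate $z$ centered at $p\in P$. Exactly one of $s_1,s_2$ has
a pole there, so the induced metric is comparable to $|z|^{-4}|dz|^2$.
This gives completeness. By \eqref{eq:comp}, $x_1+ix_2$ is the sum of a
smooth function and $c/z$ or $c/\bar z$, with $c\neq0$. Hence the end is
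a graph over the complement of a compact set in the $(x_1,x_2)$-plane,
and $x_0=2r_p\log|x_1+ix_2|+O(1)$. Graphs with distinct $r_p$ are
disjoint outside a compact set.
\end{proof}

The quantities \eqref{eq:list} are not independent. Suppose that all
$\rho_p$ vanish and that $x_1+ix_2$ in \eqref{eq:comp} is single-valued.
Let $A_j,B_j$ be the periods of $s_1^2$, so that those of $s_2^2$ are
$-\bar A_j,-\bar B_j$. The form $(\int s_1^2)\,s_2^2$ has residue
$-r_p^2$ at $p\in P_1$ and $r_p^2$ at $p\in P_2$. So Riemann's bilinear
relation gives
\begin{equation}\label{eq:torque}
 \sum_{p\in P_2}r_p^2-\sum_{p\in P_1}r_p^2
 =\frac1{2\pi i}\sum_{j=1}^g(B_j\bar A_j-A_j\bar B_j)\in\R .
\end{equation}
We therefore \emph{mark} three poles $p_0,p_1\in P_1$ and
$p_\infty\in P_2$, and denote by $E(s)$ the real vector obtained from
the list \eqref{eq:list} by omitting
\[
 \rho_{p_0},\qquad\rho_{p_\infty},\qquad\Im r_{p_0},\qquad\Im r_{p_1}.
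\]
We regard $\rho_p$ and $r_p$ as integrals over $\gamma_p$. Then $E$ is
defined for every pair of spinors that is holomorphic near the chosen
curves.

\begin{lemma}\label{lem:redundant}
A configuration with $E(s)=0$ and $\Re r_{p_0}\ne\Re r_{p_1}$ is closed.
\end{lemma}
\begin{proof}
The residue theorem gives $\rho_{p_0}=\rho_{p_\infty}=0$ and
$r_{p_0}+r_{p_1}\in\R$. Then \eqref{eq:torque} gives
$0=\Im(r_{p_0}^2+r_{p_1}^2)=2(\Re r_{p_0}-\Re r_{p_1})\Im r_{p_0}$.
\end{proof}

\section{Adding pairs of ends}\label{sec:pairs}
In this section and the next, we assume $H^0(X,S)=0$. By
Fact~\ref{fact:spin}, the positions and the coefficients of the poles
form a system $\xi$ of complex coordinates on the space of
configurations with given numbers of poles. A tangent vector at $s$ is a
pair $\dot s$ such that $\dot s_i$ has at most double poles on $P_i$ and
no other poles. We call it an \emph{inner variation} of $s$.

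Consider the meromorphic function
\[
 \alpha:=\frac{s_1's_2-s_1s_2'}{(s_1s_2)^2}=\frac{dG}{G^2\eta},
\]
which does not depend on the coordinate. Let $x\notin P$ be a point
where $s_1s_2\ne0$, and $z$ a coordinate near $x$. For $i=1,2$, we
denote by $V_i(x)$ the pair of spinors whose $i$-th entry has the single
principal part
\begin{equation}\label{eq:V}
 \frac1{s_1(x)^2s_2(x)^2}
 \left(\frac{s_i(x)}{(z-x)^2}-\frac{s_i'(x)}{z-x}\right)\sqrt{dz},
\end{equation}
and whose other entry is zero.

\begin{lemma}\label{lem:pairs}
Let $s$ be a configuration with coordinates $\xi^0$. Let
$y_1,\dots,y_\nu\notin P$ be distinct points where $s_1s_2\neq0$ and
$d\alpha\ne0$, and choose types $i_1,\dots,i_\nu\in\{1,2\}$. Then there
is a family $s(\xi,\epsilon)$, holomorphic in $\xi$ near $\xi^0$ and
$\epsilon\in\C^\nu$ near $0$, with the following properties.
\begin{enumerate}
\item $s(\xi,0)$ is the configuration with coordinates $\xi$. At
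$(\xi^0,0)$ we have $\partial s/\partial\epsilon_k=V_{i_k}(y_k)$.
\item Besides the poles described by $\xi$, the pair $s(\xi,\epsilon)$
has two new simple poles near $y_k$ for each $k$ with $\epsilon_k\ne0$.
They are poles of the $i_k$-th entry, and at them
\[
 \rho=0,\qquad
 r=\pm\sqrt{\epsilon_k}+\tfrac12(-1)^{i_k}\alpha(y_k)\,\epsilon_k ,
\]
where $\alpha$ is the function belonging to $s$.
\item If all $\epsilon_k\neq0$, then $\xi$ and the values of $\rho$ and
$r$ at the new poles form local coordinates on the space of
configurations near $s(\xi,\epsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe the construction near one point $y=y_k$ of type $1$. It is
carried out at all the points simultaneously, with the two spinors
exchanged at points of type $2$. Introduce parameters $x$ near $y$ and
$e,A,B$ near $0$, and give $s_1$ an additional principal part, so that
\[
 s_1=u(z)+\frac{A(z-x)+B}{(z-x)^2-e}
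\]
near $y$. Here $u$ is holomorphic in $z$ and in all the parameters. For
$e\ne0$, the new poles are $z_\pm=x\pm\sqrt e$, with coefficients
$a_\pm=(A\pm B/\sqrt e)/2$. The residues of $s_1^2$ there are
\[
 \rho_\pm=2a_\pm\Bigl(u(z_\pm)\pm\frac{a_\mp}{2\sqrt e}\Bigr).
\]
They vanish if $a_\pm=\pm2\sqrt e\,u(z_\mp)$, that is, if
\begin{equation}\label{eq:AB}
 A=2\sqrt e\,\bigl(u(z_-)-u(z_+)\bigr),\qquad
 B=2e\bigl(u(z_+)+u(z_-)\bigr).
\end{equation}
The right-hand sides are holomorphic in $e$ and divisible by $e$. By the
implicit function theorem, the equations \eqref{eq:AB} for all $k$
determine the $A$'s and $B$'s as holomorphic functions of the other
parameters. We have $A=-4eu'(x)+O(e^2)$ and $B=4eu(x)+O(e^2)$.

The growths at the new poles are $r_\pm=\pm2\sqrt e\,u(z_\mp)s_2(z_\pm)$.
Hence the functions
\begin{align*}
 \epsilon&:=\tfrac14(r_+-r_-)^2=4e\,u(x)^2s_2(x)^2+O(e^2),\\
 \beta&:=\frac{r_++r_-}{\epsilon}=\frac{us_2'-u's_2}{(us_2)^2}(x)+O(e)
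\end{align*}
are holomorphic, also at $e=0$. When $\xi=\xi^0$ and all the $e$'s
vanish, $\beta=-\alpha(x)$. Since $d\alpha(y)\ne0$, we can use
$(\xi,\epsilon,\beta)$ as coordinates in place of $(\xi,e,x)$. Fixing
$\beta=-\alpha(y)$, we obtain the family, and (1) and (2) follow from the
formulas above.

When $e\ne0$, we have $a_\pm\neq0$. Then the equations $\rho_\pm=0$
differ from \eqref{eq:AB} by an invertible matrix factor, and
$(r_+,r_-)\mapsto(\epsilon,\beta)$ is locally invertible. This gives (3).
\end{proof}

\begin{remark}
In the coordinate $\zeta=(z-x)/\sqrt e$, the Gauss map converges to a
multiple of $(\zeta^2+3)/(\zeta^2-1)$ as $\epsilon\to0$. This is the
Gauss map of the second trinoid in \cite[Example~1]{FRUYY}. By (2), the
new growths are real when $\epsilon_k>0$ and $\alpha(y_k)\in\R$. Thus we
can attach trinoids along the curves $\Im\alpha=0$, and their sizes
$\epsilon_k$ have to be positive.
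\end{remark}

\section{Proof of Theorem~\ref{thm:conformal}}\label{sec:conformal}
The proof has three steps.
\begin{itemize}
\item We pull back a closed configuration on $\PP$ by a branched
covering (Section~\ref{sub:cover}).
\item We show that the variations $V_i(x)$ make the linearized period
problem surjective (Section~\ref{sub:linear}).
\item We find solutions with all $\epsilon_k>0$, without branch points,
and with distinct growths (Section~\ref{sub:perturb}).
\end{itemize}

\subsection{A maxface with four ends and its coverings}\label{sub:cover}
On $\PP$ with coordinate $w$, set $s^0=(h\sqrt{dw},\sqrt{dw})$, where
\begin{equation}\label{eq:seed}
 h:=\frac3w-\frac2{w-1}+\frac6{w-3}=\frac{7w^2-12w+9}{w(w-1)(w-3)} .
\end{equation}
This is a configuration with $P_1=\{0,1,3\}$ and $P_2=\{\infty\}$. The
Laurent series of $h$ at $0$, $1$ and $3$ have no constant terms, so all
$\rho_p$ vanish. The growths are $3,-2,6,-7$. Hence $s^0$ is closed. Its
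function $\alpha=h'/h^2$ is non-constant and real on $\R$. We fix a
non-degenerate compact interval $J\subset\R\setminus\{0,1,3\}$ on which
$d\alpha\neq0$. Note that $h$ has no real zeros.

Let $\pi\colon X\to\PP$ be a holomorphic map of degree $d\geq1$ such that
\begin{equation}\label{eq:odd}
 d\pi=\sigma^2\qquad\text{for a meromorphic section $\sigma$ of $S$.}
\end{equation}
This property is preserved when $\pi$ is composed with a M\"obius
transformation. So we may and do assume that \emph{all critical values
of $\pi$ lie in the open upper half-plane and are not zeros of $h$}.

Spinors are pulled back by $\pi^*(\varphi\sqrt{dw})=(\varphi\circ\pi)\sigma$.
Then $s:=\pi^*s^0$ is a closed configuration on $X$ with $4d$ poles. The
common zeros of $s_1$ and $s_2$ are the critical points $b$ of $\pi$. At
such a point both vanish to the same order $l_b\geq 1$ as $\sigma$, and
$\sum_bl_b=d+g-1$ by the Riemann--Hurwitz relation.

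We mark poles $p_0,p_1,p_\infty$ lying over $0,1,\infty$, respectively.
The set $\Gamma:=\pi^{-1}(J)$ consists of $d$ disjoint arcs, near which
we use $w=\pi$ as the coordinate. We choose the loops $\gamma_j$ and the
discs bounded by the $\gamma_p$ to avoid $\Gamma$ and the critical
points.

\subsection{The linearized period problem}\label{sub:linear}
Let $\widehat E$ be the list consisting of
\begin{itemize}
\item the components of $E$,
\item the numbers $\Re r_p$ for all $p\in P$, and
\item the Taylor coefficients of $s_1$ and $s_2$ of order at most $l_b$
at each critical point $b$, in a fixed coordinate.
\end{itemize}
It takes values in $\R^N$, where
\begin{equation}\label{eq:N}
 N=16d-6+6g+4\sum_b(l_b+1)\le 24d+14g-14 .
\end{equation}
We write $d\widehat E$ for its differential at $s=\pi^*s^0$.

\begin{proposition}\label{prop:span}
The images under $d\widehat E$ of the inner variations and of the
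$V_i(x)$ \textup{(}$x\in\Gamma$, $i=1,2$\textup{)} span $\R^N$ over
$\R$.
\end{proposition}
\begin{proof}
Let $\ell$ be a linear form on $\R^N$ that annihilates these images.
Differentiating the components of $\widehat E$, we can write
$\ell\circ d\widehat E=\Re\Lambda$, with
\[
 \Lambda(\dot s)=\sum_\gamma\frac1{2\pi i}\oint_\gamma
 \dot s\cdot C_\gamma s+\sum_b\Lambda_b(\dot s).
\]
Here $\gamma$ runs over the $\gamma_j$ and the $\gamma_p$, each
$C_\gamma$ is a constant complex symmetric $2\times2$ matrix, and
$\Lambda_b$ is a complex linear combination of Taylor coefficients at
$b$. For the circles,
\[
 C_{\gamma_p}=\begin{pmatrix}c_p&k_p\\k_p&0\end{pmatrix}\ \ (p\in P_1),
 \qquad
 C_{\gamma_p}=\begin{pmatrix}0&k_p\\k_p&c_p\end{pmatrix}\ \ (p\in P_2).
\]
Because of the components omitted from $E$, we have
\begin{equation}\label{eq:omitted}
 c_{p_0}=c_{p_\infty}=0,\qquad k_{p_0},\,k_{p_1}\in\R .
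\end{equation}
To prove $\ell=0$, it suffices to show that all $C_\gamma$ and all
$\Lambda_b$ vanish.

Define a pair $t=(t_1,t_2)$ of spinors by
\[
 t_1(x):=\Lambda(K_x,0),\qquad t_2(x):=\Lambda(0,K_x).
\]
It is holomorphic off the curves $\gamma$ and the critical points, and
has the following properties.
\begin{enumerate}
\item[(i)] By Cauchy's formula, $t$ jumps by $C_\gamma s$ when $x$
crosses $\gamma$ from right to left. Moreover, $t$ has a pole at $b$
unless $\Lambda_b=0$.
\item[(ii)] $t_i$ vanishes at least to second order at each point of
$P_i$. Indeed, the inner variations form a complex vector space, so
$\Lambda$ vanishes on them. We apply this to $K_x$ and $\partial_xK_x$
at $x\in P_i$.
\item[(iii)] $d(t_i/s_i)/dw$ is purely imaginary on $\Gamma$. Indeed,
by \eqref{eq:V} we have
$\Lambda(V_i(x))=(t_i's_i-t_is_i')/(s_1s_2)^2$, and $s_1,s_2$ are real on
$\Gamma$ in the coordinate $w$.
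\end{enumerate}

\begin{claim}\label{claim:1}
All $C_{\gamma_j}$ and all $\Lambda_b$ vanish. Outside the circles
$\gamma_p$ we have $t=\pi^*t^0$, where $t^0$ is a pair of meromorphic
spinors on $\PP$ with poles only in $\{0,1,3,\infty\}$.
\end{claim}

By (i), each germ of $t$ continues meromorphically along every path in
$X$, and the continuation can have poles only in $P$ and at critical
points. The closed lower half-plane, with $\infty$ included, contains no
critical value. So there is a closed disc $\Delta\subset X$ such that
$\pi$ maps a neighborhood of $\Delta$ biholomorphically onto a
neighborhood of this half-plane. Continue $t$ from the arc
$\Gamma\cap\partial\Delta$ to a neighborhood of $\Delta$, and regard the
result as a pair of spinors in $w$.

By (iii), there are real constants $\lambda_i$ such that
$t_i-\lambda_is_i^0$ is purely imaginary on $J$, and hence on the whole
real axis away from its poles. By Schwarz reflection it extends
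meromorphically to $\PP$. It has no poles in the open lower half-plane,
so it has none in the upper one. This defines $t^0$.

Now $\pi^*t^0$ is a single-valued continuation of a germ of $t$. On the
other hand, continuation along a loop dual to $\gamma_j$ changes this
germ by $\pm C_{\gamma_j}s$. Since $s_1$ and $s_2$ are linearly
independent, $C_{\gamma_j}=0$. Thus $t=\pi^*t^0$ on the connected region
outside the circles. In particular $t$ has no pole at any $b$, so
$\Lambda_b=0$. This proves Claim~\ref{claim:1}.

\begin{claim}\label{claim:2}
All $c_p$ and $k_p$ vanish.
\end{claim}

Inside $\gamma_p$ we have $t=\pi^*(t^0+C_{\gamma_p}s^0)$, and this is
holomorphic. Hence $t^0$ has at most simple poles, and its polar
coefficients at $\pi(p)$ determine $c_p$ and $k_p$. So we can write
$c_p=c(\pi(p))$ and $k_p=k(\pi(p))$. By \eqref{eq:omitted},
$c(0)=c(\infty)=0$, and $k(0)$ and $k(1)$ are real.

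Set $\kappa_a:=k(a)-k(\infty)$ for $a=0,1,3$. The spinor
$t^0_2+k(\infty)s^0_1$ is holomorphic at $\infty$. Comparing principal
parts, we get
\begin{equation}\label{eq:t2}
 t^0_2+k(\infty)s_1^0=
 -\Bigl(\frac{3\kappa_0}{w}-\frac{2\kappa_1}{w-1}
 +\frac{6\kappa_3}{w-3}\Bigr)\sqrt{dw}.
\end{equation}
By (ii), the function in parentheses is $O(w^{-3})$ at $\infty$. Hence
$3\kappa_0-2\kappa_1+6\kappa_3=0$ and $-2\kappa_1+18\kappa_3=0$, that is,
\[
 (\kappa_0,\kappa_1,\kappa_3)=(4\lambda,9\lambda,\lambda)
 \qquad\text{for some $\lambda\in\C$}.
\]
Since $5\lambda=k(1)-k(0)$ is real, all four numbers $k(a)$ are real. By
\eqref{eq:t2}, the rational function $t_2^0/s_2^0$ then has real
coefficients, and so it is constant by (iii). Its residues at $0,1,3$
are $-3k(0)$, $2k(1)$, $-6k(3)$. Thus these three numbers vanish, and
then $\lambda=0$ and $k(\infty)=0$.

It follows that $t_1^0$ is holomorphic at $\infty$. So $t^0_1/s^0_1$ has
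at most simple poles at the two finite zeros of $h$ and no other poles,
and its degree is at most $2$. By (ii) and $c(0)=0$, it vanishes at
least to third order at $w=0$. Hence $t_1^0=0$, and $c(1)=c(3)=0$. This
proves Claim~\ref{claim:2} and the proposition.
\end{proof}

The next lemma will take care of the sign of the $\epsilon_k$.

\begin{lemma}\label{lem:fiber}
For $w_0\in J$ and $i\in\{1,2\}$, there is an inner variation $\dot s$
such that
\[
 W:=\dot s+\sum_{x\in\pi^{-1}(w_0)}V_i(x)
\]
satisfies $dE(W)=0$ and vanishes at least to order $l_b$ at each
critical point $b$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pairs} to $s^0$ on $\PP$, with the single point
$w_0$ of type $i$. For real $\xi$ and $\epsilon$, the spinors have real
coefficients, by uniqueness in the implicit function theorem. At $s^0$,
the Jacobian matrix of $(\rho_1,\rho_3)$ with respect to the
coefficients of the poles $1$ and $3$ has zero diagonal and non-zero
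off-diagonal entries. So we can choose these two coefficients as real
analytic real functions of $\epsilon$ in such a way that
$\rho_1=\rho_3=0$.

Then $\rho_0=\rho_\infty=0$ by the residue theorem, and all growths are
real for $\epsilon\geq0$. Hence these configurations and their
pull-backs by $\pi$ are closed. The derivative of the pull-backs at
$\epsilon=0$ is the required $W$.
\end{proof}

\subsection{Removing the branch points}\label{sub:perturb}

\begin{proposition}\label{prop:main}
Let $\pi$ be as in Section~\ref{sub:cover}, and let $n\ge4d+8N$ be even.
\begin{enumerate}
\item There is a closed configuration on $X$ with $n$ poles, distinct
growths and no common zeros.
\item Let $b_0$ be a critical point of $\pi$ and $l=l_{b_0}$. There is a
closed configuration on $X$ with $n$ poles and distinct growths whose
only common zero is $b_0$, where both spinors vanish to order exactly
$l$. Moreover, the map formed by $E$ \textup{(}for all $n$
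poles\textup{)} and the $l$-jet at $b_0$ is a submersion on the space of
configurations at this point.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), set $F:=E$. In case (2), let $F$ consist of $E$ and the
Taylor coefficients of order less than $l$ at $b_0$. In both cases $F$
is part of the list $\widehat E$, and $F(s)=0$.

We first choose the points and types for Lemma~\ref{lem:pairs}. Call a
finite system of vectors $V_i(x)$ \emph{spanning} if, together with the
inner variations, it is mapped by $d\widehat E$ to a spanning set of
$\R^N$. By Proposition~\ref{prop:span}, there is a spanning system with
at most $N$ members. Spanning is an open condition on the points $x$. So
we can choose three such systems, all of whose points have distinct
images under $\pi$. Let $V$ be the sum of all their members.

We work modulo the image under $dF$ of the inner variations. By
Lemma~\ref{lem:fiber}, $-dF(V)$ is a sum of vectors $dF(V_i(x))$, with
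$x$ in the fibers of $\pi$ already used and with one type in each fiber.
By Carath\'eodory's theorem for convex cones, it is a positive linear
combination of at most $N$ of them. We add these to our collection. We
now have at most $4N$ distinct points with types, and a linear relation
among the corresponding $dF(V_i(x))$ in which all coefficients are
positive. Since the collection is spanning, such a relation still exists
after any further points are added. We add points of $\Gamma$ until
there are $\nu=(n-4d)/2$ of them.

Consider the family $s(\xi,\epsilon)$ of Lemma~\ref{lem:pairs} for these
points, with $\epsilon\in\R^\nu$. Then $\widehat E$ is a real analytic
submersion in $(\xi,\epsilon)$ near $o:=(\xi^0,0)$. So near $o$, the set
$\mathcal N:=\{F=0\}$ is a connected real analytic manifold, and the
remaining components of $\widehat E$ form a submersion on $\mathcal N$.

By construction, $T_o\mathcal N$ contains a vector with all
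$\dot\epsilon_k>0$. Deleting any two of the $\nu$ points leaves one of
the three spanning systems intact. Hence no difference
$\dot\epsilon_k-\dot\epsilon_{k'}$ with $k\ne k'$ vanishes identically
on $T_o\mathcal N$. So there is a tangent vector whose components
$\dot\epsilon_k$ are positive and distinct. Take a curve in $\mathcal N$
starting at $o$ with this velocity, with parameter $\tau\geq0$. Along it,
the new growths are real and equal to
$\pm\sqrt{\dot\epsilon_k\tau}+O(\tau)$. Therefore $o$ lies in the
closure of the open set $\mathcal N^+\subset\mathcal N$ where all
$\epsilon_k$ are positive and the new growths are distinct. Near $o$,
the old growths are close to $3,-2,6,-7$ and the new ones are close to
$0$. By Lemma~\ref{lem:redundant}, the configurations in $\mathcal N^+$
near $o$ are closed.

For two old poles $p\ne p'$, the function $\Re(r_p-r_{p'})$ is not
identically zero on $\mathcal N$, by the submersion property. Common
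zeros can occur only near the critical points, since near $y_k$ the
spinor without new poles does not vanish. For a critical point $b$ (other
than $b_0$ in case (2)), let $R_b$ be the product of the values of $s_2$
at the $l_b$ zeros of $s_1$ near $b$. This is an analytic function on
$\mathcal N$. By the submersion property, there are points of
$\mathcal N$ where $s_1$ vanishes to order $l_b$ at $b$ and
$s_2(b)\neq0$. So $R_b\not\equiv0$.

Choose a point of $\mathcal N^+$ near $o$ where none of these finitely
many analytic functions vanishes. It gives the required configuration.
The last assertion of (2) follows from the fact that $\widehat E$ is a
submersion in $(\xi,\epsilon)$, together with Lemma~\ref{lem:pairs}~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Let $X=\overline M$. Take $S$ as in Fact~\ref{fact:spin}, and a point
$q\in X$. The space $H^0(X,S((2g+1)q))$ has dimension $2g+1$. For
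$\sigma$ in this space, $\sigma^2$ has no residue, and the vanishing of
its periods is a system of $2g$ homogeneous quadratic equations. So there
is a solution $\sigma\neq0$. Then $\pi=\int\sigma^2$ satisfies
\eqref{eq:odd} and has degree $d\le4g+1$. By \eqref{eq:N},
$4d+8N\le896g+84$. Now apply Proposition~\ref{prop:main}~(1) and
Lemma~\ref{lem:embedded}.
\end{proof}

We record the model needed in the next section. Consider configurations
on $\PP$, with coordinate $\zeta$, that have no pole at $\infty$. We
write the one with coordinates $\xi$ as $\mu_\xi(\zeta)\sqrt{d\zeta}$,
where
\[
 \mu_\xi(\zeta)=\sum_{j\ge1}J_j(\xi)\,\zeta^{-j}\qquad
 \bigl(J_j(\xi)\in\C^2\bigr)
\]
for large $|\zeta|$.

\begin{corollary}\label{cor:model}
Let $m\ge2$. For every sufficiently large even $n$, there is a closed
configuration $\mu_{\xi^0}\sqrt{d\zeta}$ with $n$ poles, distinct growths
and no common zeros in $\C$, such that
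\begin{itemize}
\item $J_1(\xi^0)=\dots=J_{m-1}(\xi^0)=0$, and both entries of
$J_m(\xi^0)$ are non-zero;
\item $(E,J_1,\dots,J_m)$ is a submersion at $\xi^0$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:main}~(2) to a suitable M\"obius transform of
$\zeta^{2m-1}$, with $b_0=\infty$ and $l=m-1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:runge} and \ref{thm:cor}}
\label{sec:runge}
Let $\overline M$, $K$ and $f$ be as in Theorem~\ref{thm:runge}. We may
assume that $K\neq\emptyset$. Exhausting $\overline M\setminus K$ by
connected compact subsurfaces, we may also assume that $K$ is a compact
subsurface with smooth boundary.

Let $X\to\overline M$ be the orientation double cover. It is a compact
Riemann surface with a fixed point free anti-holomorphic involution $I$.
If $\overline M$ is orientable, $X$ has two components. This lets us
treat both cases together.

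\subsection{Spinors on the double cover}
A \emph{real spin structure} on $X$ is a spin structure $S$ with an
antilinear lift of $I$ whose action $\sigma\mapsto\sigma^*$ on sections
satisfies
\begin{equation}\label{eq:real}
 \sigma^{**}=\sigma,\qquad \sigma^*\tau^*=\overline{I^*(\sigma\tau)} .
\end{equation}
A pair $s$ is \emph{symmetric} if $s_2=s_1^*$. In this case
$\overline{I^*\Phi(s)}=\Phi(s)$, so $\Re\Phi(s)$ descends to
$\overline M$. A symmetric pair is determined by $s_1$, which is
arbitrary. In particular, Fact~\ref{fact:runge} applies to symmetric
pairs on $I$-invariant sets.

\begin{lemma}\label{lem:real}
There is a real spin structure on $X$ for which $f$ is given, over a
neighborhood of $K$, by a symmetric pair.
\end{lemma}
\begin{proof}
Take a vector field on $\overline M$ with a single zero. Its index is
$\chi(\overline M)$. Let $v$ be its lift to $X$, and $\theta$ the smooth
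$(1,0)$-form with $\theta(v)=1$, defined off the two zeros of $v$. Then
$\overline{I^*\theta}=\theta$. Let $S$ be the trivial line bundle off
these zeros, with a generator $\sqrt\theta$ whose square is $\theta$, and
set $(\varphi\sqrt\theta)^*=\overline{\varphi\circ I}\,\sqrt\theta$.

Near a zero, $\theta=\psi\,dz$, and the winding number of $\psi$ is
even. We extend $S$ by taking $\sqrt\theta/\sqrt\psi$ as a generator.
Declaring the local square roots of the forms $dz$ to be holomorphic, we
obtain a real spin structure on $X$.

By Fact~\ref{fact:weier}, the lift of $f$ is given by a pair $s$ of
sections of some spin structure $S_f$ over a neighborhood of $K$. Since
$\overline{I^*\Phi}=\Phi$, the rules $s_1^*=s_2$ and $s_2^*=s_1$ make
$S_f$ real. The local isomorphisms between the real spin structures $S$
and $S_f$ form a double covering of $K$, which is a class in
$H^1(K;\Z_2)$. As $\overline M\setminus K$ is connected,
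$H^2(\overline M,K;\Z_2)\to H^2(\overline M;\Z_2)$ is an isomorphism. So
this class extends to $\overline M$. Twisting $S$ by the extension, we
obtain the conclusion.
\end{proof}

\subsection{Approximation with one end}
Choose disjoint smooth arcs with end points on $\partial K$ that cut
$\overline M\setminus K$ into an open disc. Let $K'$ be the union of $K$
and these arcs. Take $q\in X$ lying over a point of the disc. The
complement of this point in $\overline M$ deformation retracts onto $K'$.

Choose a piecewise smooth graph $C\subset K'$ onto which $K'$
deformation retracts. For a symmetric pair $s$ over $C$, let $\Per(s)$
be the list of periods of $\Re\Phi(s)$ over a basis of cycles of $C$.
Denote by $\mathcal V_m$ the real vector space of symmetric pairs of
sections of $S(mq+mI(q))$.

The next lemma is the analogue for maxfaces of results in
\cite{L,AL1}, and its proof uses the method of \cite{AFL}.

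\begin{lemma}\label{lem:oneend}
For some $m\geq2$ with $H^1(X,S(mq+mI(q)))=0$, there exists
$\hat s\in\mathcal V_m$ with the following properties.
\begin{enumerate}
\item $\Per(\hat s)=0$, and $\Per|_{\mathcal V_m}$ is a submersion at
$\hat s$.
\item $\hat s_1$ and $\hat s_2$ have no common zeros, and both have
poles of order exactly $m$ at $q$.
\item A primitive of $\Re\Phi(\hat s)$ differs from $f$ by less than
$\epsilon$ on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\Re\Phi$ as a quadratic map $\C^2\to\R^3$. By \eqref{eq:comp}, a
covector annihilating the image of its differential at $s$ corresponds
to $(c_0,c)\in\R\times\C$ with $cs_1+c_0s_2=c_0s_1+\bar cs_2=0$. So the
map is a submersion where $|s_1|\ne|s_2|$. It changes sign under
$s\mapsto is$. Hence every vector of $\R^3$ is the integral over $[0,1]$
of $\Re\Phi(s)$, for a step function $s$ with values in
$\{|s_1|\ne|s_2|\}$.

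We can join the steps to each other, and to given end values, by short
transitions in $\C^2\setminus\{0\}$, and correct the small error by the
submersion property. In this way we extend the pair of
Lemma~\ref{lem:real} along the arcs. We get a continuous nowhere
vanishing symmetric pair $s$ over $K'$ such that $\Re\Phi(s)$ has a
primitive on $K'$ extending $f$. In particular, $\Per(s)=0$.

The regular points of $f$ are dense in $K$, so we may assume that each
edge of $C$ contains a point where $|s_1|\ne|s_2|$. Using continuous
variations on $C$ supported near these points, we see that $d\Per_s$ is
surjective. By Fact~\ref{fact:runge} for $C$, it is already surjective
on some $\mathcal V_{m_0}$. Next, approximate $s$ over $K'$ by
Fact~\ref{fact:runge}, and correct the periods by adding a small element
of $\mathcal V_{m_0}$. We obtain a pair $\hat s\in\mathcal V_{m_1}$,
$m_1\geq m_0$, which satisfies (1) and (3) for all $m\ge m_1$ and has no
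common zeros over $K'$.

Let $b$ be one of the finitely many common zeros of $\hat s$. By
Fact~\ref{fact:runge}, there are symmetric pairs that are arbitrarily
small over $K'$ and have nearly any given value at $b$. So for large $m$,
the map $s\mapsto(\Per(s),s(b))$ is a submersion on $\mathcal V_m$ at
$\hat s$. For large $m>m_1$ the same is true for $b=q$ and $b=I(q)$, if
$s(b)$ denotes the coefficient of the pole of order $m$. Indeed, this
coefficient is arbitrary on $\mathcal V_m$ and vanishes on
$\mathcal V_{m_1}$.

Let $\mathcal Z$ be a small neighborhood of $\hat s$ in the manifold
$\{\Per=0\}\subset\mathcal V_m$. By the above and the compactness of
$X$, the set $\{(s,b)\in\mathcal Z\times X\,;\,s(b)=0\}$ is a
submanifold of real codimension $4$. So its projection to $\mathcal Z$
has measure zero. The set where one entry of $s(q)$ vanishes also has
measure zero. Any other point of $\mathcal Z$ satisfies (1)--(3).
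\end{proof}

\subsection{Replacing the end by embedded ends}
\begin{proof}[Proof of Theorem~\ref{thm:runge}]
Take $m$ and $\hat s$ as in Lemma~\ref{lem:oneend}, and $\mu_{\xi^0}$ as
in Corollary~\ref{cor:model} for this $m$. Let $D=\{|z|<1\}$ be a small
coordinate disc centered at $q$, which projects injectively into
$\overline M\setminus K'$. Write
$\hat s=(v z^{-m}+\cdots)\sqrt{dz}$ with $v=(v_1,v_2)$.

By a rotation of $z$, we can give $v_1v_2$ any argument. Also, the
properties in Corollary~\ref{cor:model} are preserved if the two entries
of $\mu_{\xi^0}$ are multiplied by constants whose product is positive
(a homothety and a L\'opez--Ros deformation). So we may assume that
$J_m(\xi^0)=v$.

For $\xi$ near $\xi^0$ and $\delta\in\R$ near $0$, set
\[
 T(z):=\sum_{j>m}\delta^{j-m}J_j(\xi)\,z^{-j}\qquad(|z|>1/2).
\]
It vanishes when $\delta=0$. Let $D'=\{|z|\le1/2\}$. Since
$H^1(X,S(mq+mI(q)))=0$, we can solve a Cousin problem to find a
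holomorphic symmetric pair $\mathcal RT$ on $X\setminus(D'\cup I(D'))$
such that $\mathcal RT-T\sqrt{dz}$ extends to $D$ with at most a pole of
order $m$ at $q$. The solution is unique modulo the finite-dimensional
space $\mathcal V_m$, so we can choose $\mathcal R$ to be real linear
and continuous.

For $\tilde s\in\mathcal V_m$ near $\hat s$, put
$s:=\tilde s+\mathcal RT$. On $D\setminus D'$,
\[
 s=\Bigl(T(z)+\sum_{j=1}^m b_jz^{-j}+H(z)\Bigr)\sqrt{dz},
\]
where $b_j\in\C^2$ and the holomorphic map $H\colon D\to\C^2$ depend
real analytically on $(\tilde s,\xi,\delta)$. Consider the equations
\begin{equation}\label{eq:glue}
\begin{gathered}
 \Per(s)=0,\qquad J_j(\xi)=\delta^{m-j}b_j\quad(j=1,\dots,m),\\
 E\bigl((\mu_\xi(\zeta)+\delta^mH(\delta\zeta))\sqrt{d\zeta}\bigr)=0 .
\end{gathered}
\end{equation}
At $\delta=0$ they reduce to
\[
 \Per(\tilde s)=0,\qquad J_j(\xi)=0\ \ (j<m),\qquad
 J_m(\xi)=b_m(\tilde s),\qquad E(\mu_\xi\sqrt{d\zeta})=0,
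\]
and $(\hat s,\xi^0)$ is a solution. The differential in $(\tilde s,\xi)$
is block triangular. Its diagonal blocks are surjective by
Lemma~\ref{lem:oneend}~(1) and Corollary~\ref{cor:model}. Hence
\eqref{eq:glue} has solutions for small $\delta>0$ that converge to
$(\hat s,\xi^0)$ as $\delta\to0$.

For such a solution, the equations for the $J_j$ show that $s$ extends
meromorphically to $D$ by
\begin{equation}\label{eq:inside}
 s=\delta^{\frac12-m}\bigl(\mu_\xi(\zeta)+\delta^mH(\delta\zeta)\bigr)
 \sqrt{d\zeta}\qquad(\zeta=z/\delta).
\end{equation}
By symmetry it extends to $I(D)$ as well. We get a symmetric
configuration on $X$ with $n$ poles in $D$ and $n$ poles in $I(D)$. After
multiplication by $\delta^{2m-1}$, its growths in $D$ converge to those
of $\mu_{\xi^0}$. So their real parts are distinct.

We show that $s$ is closed. Since $\Per(s)=0$, the form $\Re\Phi(s)$ is
exact on the complement of the image of $D'$ in $\overline M$. Let
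$\varrho\in\C^3$ be the sum of the residues of $\Phi(s)$ in $D$.
Exactness gives $\Im\varrho=0$. The sum of the residues in $I(D)$ is
$\bar\varrho$, so the residue theorem gives $\Re\varrho=0$. With the last
equation of \eqref{eq:glue}, it follows that all $\rho_p$ vanish, and
that $r_{p_0}+r_{p_1}$ is real for the marked poles.

Now apply \eqref{eq:torque} to each component of $X$. The involution $I$
exchanges $P_1$ and $P_2$ and conjugates the growths. So if $\Theta$ is
the contribution of $D$ to the left-hand side of \eqref{eq:torque}, the
total is $\Theta-\overline\Theta$. This total is real, so $\Theta$ is
real. Hence $r_{p_0}^2+r_{p_1}^2$ is real. As in
Lemma~\ref{lem:redundant}, $r_{p_0}$ and $r_{p_1}$ are real. Thus
$\Re\Phi(s)$ is exact on the complement in $\overline M$ of the images
of the $n$ poles.

We show that $s$ has no common zeros for small $\delta$. For
$|z|\le1/2$ and $|z|/\delta$ large, we have
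\[
 z^ms/\sqrt{dz}=b_m+O(|z|)+O(\delta/|z|),
\]
with constants independent of $\delta$, and $b_m\to v\ne0$. So there is
an $R$, independent of $\delta$, such that $s$ does not vanish for
$R\delta\le|z|\le1/R$. On $|z|\le R\delta$ we use \eqref{eq:inside} and
the convergence to $\mu_{\xi^0}$, which has no common zeros in $\C$.
Outside $\{|z|<1/R\}$ and its image under $I$, the pair $s$ converges
uniformly to $\hat s$, which has none either.

Thus $\tilde f=\Re\int\Phi(s)$ is a maxface on $\overline M$ with $n$
points removed. The proof of Lemma~\ref{lem:embedded}, applied to the
poles in $D$, shows that it is complete and embedded. By
Lemma~\ref{lem:oneend}~(3), $|\tilde f-f|<\epsilon$ on $K$ for small
$\delta$ and a suitable constant of integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
(1) If $\chi(\overline M)$ is even, apply Theorem~\ref{thm:runge} to a
coordinate disc mapped onto a piece of a spacelike plane. The converse
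is due to Fujimori and L\'opez \cite{FuL}, and we recall the reason.
Suppose that there are $n$ ends, all embedded. Then equality holds in the
Osserman-type inequality \cite[Theorem 4.11]{UY} on the double cover,
that is, $\deg G=2n-\chi(\overline M)$. Since $G\circ I=1/\overline G$,
the involution $I$ acts freely on the fiber of $G$ over a regular value
of modulus one. So $\deg G$ is even.

(2) The components of $f$ are harmonic, so $M$ is not compact. Take a
connected compact subsurface $K_1\subset M$ containing $K$ in its
interior. Attach a connected surface along $\partial K_1$ to get a closed
surface $\overline M$. If $\chi(\overline M)$ is odd, add a cross cap to
the attached part. Extend the conformal structure from a neighborhood of
$K_1$ to $\overline M$, and apply Theorem~\ref{thm:runge} to $K_1$.
\end{proof}

\subsection{Minimal surfaces in Euclidean space}

\begin{theorem}\label{thm:minimal}
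Theorems~\ref{thm:conformal} and \ref{thm:runge} hold for conformal
minimal immersions into $\R^3$, with no condition on $\chi(\overline M)$.
The resulting surfaces are complete, have finite total curvature, and are
embedded outside a compact set.
\end{theorem}
\begin{proof}
Replace \eqref{eq:phi} by
$\Phi(s)=(-2s_1s_2,\,s_1^2-s_2^2,\,-i(s_1^2+s_2^2))$. The induced metric
becomes $(|s_1|^2+|s_2|^2)^2$. In \eqref{eq:comp} and \eqref{eq:list},
the conjugated integral changes sign. The conditions at the poles are
unchanged, and the left-hand side of \eqref{eq:torque} is still real. So
Sections~\ref{sub:period}, \ref{sec:pairs} and \ref{sec:conformal} apply
as they stand.

In Section~\ref{sec:runge}, change the sign of both right-hand sides of
\eqref{eq:real}. Symmetric pairs then again satisfy
$\overline{I^*\Phi}=\Phi$, and $\Re\Phi\colon\C^2\to\R^3$ is a submersion
off the origin. The parity of $\chi(\overline M)$ was used only to find
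one spin structure on $X$ satisfying \eqref{eq:real}. With the new signs,
one always exists. Indeed, every closed surface has a smooth immersion
into $\R^3$, and the spinor representation of its lift to $X$ (see
\cite{KS}) gives such a structure for the induced conformal class. It
can be transferred to the given class, because the two canonical bundles
are $I$-equivariantly isomorphic as smooth complex line bundles. The rest
of the proof is the same.
\end{proof}

\end{document}
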